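\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\def\ol{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On a Schwarz lemma for splitting submanifolds\\
of Hermitian locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a compact complex submanifold of a quotient $X=\Omega/\Gamma$ of an irreducible bounded symmetric domain, and suppose that its tangent sequence splits holomorphically. Mok and Ng proved that if $S$ is characteristic, then it is totally geodesic and the splitting is orthogonal. We derive this theorem from the second derivative test, applied in one direction at one point where the projection onto $T(S)$ has maximal operator norm. A variant of the test gives the same conclusion when $\Omega$ has rank at least 2 and $\dim(S)$ is at least Siu's degree of strong non-degeneracy of the bisectional curvature. This recovers the theorems of Mok and Ng on submanifolds of large dimension without the Aubin--Yau theorem, Berger's classification or metric rigidity, and it confirms their conjectures for domains of type I and type IV.
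\end{abstract}

\section{Introduction}

This article concerns compact complex submanifolds $S$ of $X=\Omega/\Gamma$, where $\Omega$ is an irreducible bounded symmetric domain and $\Gamma$ is a torsion-free discrete group of automorphisms. Total geodesy of $S$ makes $T(S)^\perp$ a holomorphic complement to $T(S)$ in $T(X)|_S$. One asks conversely when the existence of some holomorphic complement $\N$ forces total geodesy. The question goes back to Van de Ven \cite{VdV}, who showed that in $\mathbb P^n$ only the linear subspaces admit such a complement. Mok \cite{M05} treated all complex space forms, and Jahnke \cite{J} and Ding \cite{D} studied other compact homogeneous spaces. For general $\Omega$, Mok and Ng \cite[Theorem 2.1]{MN} proved that $S$ is totally geodesic, and that $\N=T(S)^\perp$, if all tangent directions of $S$ are minimal rational tangents of the compact dual. Our main purpose is to give a simpler proof of this theorem.

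The earlier arguments are cohomological. In \cite{MN}, $T(S)$ receives one metric as a subbundle and another as a quotient bundle. The two first Chern forms are compared through an estimate for partial traces of the curvature, their difference is integrated, and the equality case of the estimate identifies $\N$. In \cite{M05}, and in its adaptation to compact duals in \cite[\S3]{MN}, one shows that the second fundamental form yields the harmonic representative of the extension class.

We look instead at the projection $\pi:T(X)|_S\to T(S)$ with kernel $\N$. Let $v$ be a unit vector which $\pi$ stretches most. The second derivative test in the direction $\pi v$ shows that $v$ is tangent to $S$, and so it is not stretched at all. Hence $\pi$ has norm one, and both assertions follow. The complete proof is in \S3. It requires no second metric, trace estimate, cohomology class or integration.

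The method is that of the Schwarz lemma of Ahlfors \cite{A} and Yau \cite{Y}. For differentials of holomorphic maps, the device of maximizing the operator norm and testing only in the extremal direction appears for instance in Ni \cite{Ni}. Our one curvature input is the classical Gauss equation for the minimal embedding, which is also the starting point in \cite{MN}.

The remaining sections are not needed for the main theorem. In \S4 we apply the same test to submanifolds of large dimension and obtain \cite[Theorems 2.2 and 2.3]{MN} under weaker hypotheses. There we restrict the extremal problem to characteristic covectors; the idea of working on characteristic bundles comes from Mok's metric rigidity \cite{M89}. In \S5 we deduce Conjectures 5.1 and 5.2 of \cite{MN}, which to our knowledge had remained open.

\section{Background and statements of results}

We keep the notation $X=\Omega/\Gamma$ and let $g$ be a canonical K\"ahler--Einstein metric on $X$. It is unique up to a constant factor, on which none of the theorems depends. Submanifolds are connected and of positive dimension. Tangent vectors are of type $(1,0)$, and the Hermitian product $\ip{\cdot}{\cdot}$ is linear in the first variable. With $R$ the curvature tensor of $g$, we put
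\[
H(a,b):=-R_{a\ol a b\ol b}=H(b,a)\ge 0 .
\]

\subsection{Total geodesy of characteristic submanifolds}

\begin{defi}[{\bf splitting submanifold}]
A complex submanifold $S\subset X$ is splitting if $T(X)|_S=T(S)\oplus\N$ for some holomorphic subbundle $\N$. We write $\pi$ for the holomorphic projection onto $T(S)$ along $\N$, regarded as an endomorphism of $T(X)|_S$.
\end{defi}

Let $\Omega\subset Z$ be the Borel embedding into the compact dual, and let $Z\subset\mathbb P^N$ be the minimal embedding, given by the ample generator of $\mathrm{Pic}(Z)$.

\begin{defi}[{\bf characteristic submanifold}]
A non-zero tangent vector of $X$ is characteristic if its lifts to $\Omega$ are tangent to projective lines contained in $Z$. A complex submanifold is characteristic if all its non-zero tangent vectors are.
\end{defi}

\begin{theorem}[{\rm Mok--Ng \cite[Theorem 2.1]{MN}}]\label{main}
Let $\Omega$ be an irreducible bounded symmetric domain, $\Gamma\subset\mathrm{Aut}(\Omega)$ a torsion-free discrete subgroup, and $S$ a compact characteristic complex submanifold of $X=\Omega/\Gamma$. If $T(X)|_S=T(S)\oplus\N$ is a holomorphic splitting, then $\N=T(S)^\perp$ and $S$ is totally geodesic in $(X,g)$.
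\end{theorem}

\subsection{Total geodesy of submanifolds of large dimension}

\begin{defi}[{\bf degree of strong non-degeneracy} {\rm\cite{S}}]
For $\rank(\Omega)\ge2$, let $\rho$ be the largest value of $\dim P+\dim Q$, where $P,Q\subset T_x(X)$ are non-zero subspaces such that $H$ vanishes on $P\times Q$.
\end{defi}

\begin{theorem}\label{large}
Suppose that $\rank(\Omega)\ge2$, and let $S\subset X$ be a compact complex submanifold with $\dim(S)\ge\rho$. If $T(X)|_S=T(S)\oplus\N$ is a holomorphic splitting, then $\N=T(S)^\perp$ and $S$ is totally geodesic in $(X,g)$.
\end{theorem}

Let $\mathfrak k$ be the Lie algebra of the isotropy group $K$ of $\Omega$, and let $R_\sigma$ be the endomorphism of $S^2T(X)$ obtained from $R$ by raising its two barred indices. The next statement contains \cite[Theorems 2.2 and 2.3]{MN}, whose hypotheses include $\dim(S)>\rho$ together with (a) and (b) respectively.

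\begin{coro}\label{rank}
In Theorem \ref{large}, $S$ is Hermitian locally symmetric. Its rank is at least $2$ if either {\rm(a)} the rank of $S^2T(S)$ exceeds that of each eigenbundle of $R_\sigma$, or {\rm(b)} $\dim(S)^2>\dim_{\mathbb R}\mathfrak k$.
\end{coro}

\section{Compact characteristic submanifolds: the norm of the projection}

We first fix the scale of $g$ and recall a standard curvature bound.

\begin{lemma}\label{curv}
The metric $g$ can be scaled so that $H(a,b)\le 1+|\ip ab|^2$ for all unit vectors $a,b\in T_x(X)$, and $H(a,a)=2$ when $a$ is characteristic.
\end{lemma}

\begin{proof}
Give $\mathbb P^N$ the Fubini--Study metric of holomorphic sectional curvature $2$ which is invariant under the compact form of $\mathrm{Aut}_0(Z)$. Its restriction to $Z$ is a symmetric metric, and we scale $g$ to be the dual metric. Dual metrics have opposite curvatures at the base point. If $\tau$ is the second fundamental form of $Z\subset\mathbb P^N$, the Gauss equation therefore reads
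\begin{equation}\label{gauss}
H(a,b)=\|a\|^2\|b\|^2+|\ip ab|^2-\|\tau(a,b)\|^2 .
\end{equation}
When $a$ is tangent to a line in $Z$ we have $\tau(a,a)=0$, since lines are totally geodesic in $\mathbb P^N$.
\end{proof}

\begin{lemma}\label{schwarz}
Let $S\subset X$ be splitting, let $x\in S$, and let $v,w\in T_x(X)$ be unit vectors. In holomorphic coordinates on $X$ with $dg_{i\ol j}(x)=0$, extend the vector $v$ and the covector $\xi=\ip{\cdot}{w}$ with constant coefficients. If the function $|\xi(\pi v)|/(\|\xi\|\,\|v\|)$ on $S$ has a positive local maximum at $x$, then
\[
H(w,\beta)\le H(v,\beta)\qquad\text{for all }\beta\in T_x(S).
\]
\end{lemma}

\begin{proof}
At $x$ we have $\partial_k\partial_{\ol l}\,g_{i\ol j}=-R_{i\ol jk\ol l}$, and hence
\[
\partial_\beta\partial_{\ol\beta}\log\|v\|^2=H(v,\beta),\qquad
\partial_\beta\partial_{\ol\beta}\log\|\xi\|^2=-H(w,\beta).
\]
The function $\xi(\pi v)$ is holomorphic and non-zero near $x$, so $\log|\xi(\pi v)|^2$ is pluriharmonic. At the maximum we get
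\[
0\ge\partial_\beta\partial_{\ol\beta}\log\frac{|\xi(\pi v)|^2}{\|\xi\|^2\|v\|^2}=H(w,\beta)-H(v,\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $S$ is compact, $\|\pi v\|$ attains a maximum $C\ge1$ on the unit vectors of $T(X)|_S$, say at $v\in T_x(X)$. The unit vector $w=\pi v/C$ is tangent to $S$, hence characteristic. The function in Lemma \ref{schwarz} is at most $C$ and equals $C$ at $x$. Taking $\beta=w$ and using Lemma \ref{curv}, we find
\[
2=H(w,w)\le H(v,w)\le 1+|\ip vw|^2 .
\]
Thus $v\in\mathbb Cw\subset T_x(S)$, so that $\pi v=v$ and $C=1$. A projection of norm one is orthogonal, so $\N=T(S)^\perp$ everywhere on $S$.

For local holomorphic sections $\gamma$ of $T(S)$ and $\nu$ of $\N$, and for $\beta\in T(S)$, we now have $0=\partial_\beta\ip\gamma\nu=\ip{\nabla_\beta\gamma}{\nu}$. Hence the second fundamental form of $S$ vanishes.
\end{proof}

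\noindent\textbf{Remark.}
The proof applies to a compact splitting submanifold of any K\"ahler manifold, provided that $H(v,w)<H(w,w)$ for all unit vectors $w\in T_x(S)$ and $v\notin T_x(S)$.

\section{Splitting submanifolds of large dimension: the projection tested on characteristic covectors}

On $V=T_x(X)$ define operators $D(a,b)$ by $\ip{D(a,b)c}{d}=-R_{a\ol bc\ol d}$, and write $D_a=D(a,a)$. Then $D(a,b)c=D(c,b)a$ and $H(a,b)=\ip{D_ab}{b}$. Since $D_a\ge0$, the conditions $H(a,b)=0$, $D_ab=0$ and $D_ba=0$ are equivalent. The expression $D(a,b)c$ is the Jordan triple product of $\Omega$, and we use the following standard facts about it (see \cite{L}, and \cite{M89} for characteristic vectors).

\begin{enumerate}
\item[(J1)] \emph{Peirce decomposition.} A vector $e\ne0$ is a tripotent if $D_ee=2e$. In that case $V=V_2(e)\oplus V_1(e)\oplus V_0(e)$, where $V_j(e)=\ker(D_e-j)$, and $D(e,b)=D(b,e)=0$ for $b\in V_0(e)$. The characteristic unit vectors are exactly the tripotents with $V_2(e)=\mathbb Ce$.

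\item[(J2)] \emph{Spectral decomposition.} Every $\alpha\ne0$ can be written as $\sum\lambda_ie_i$, where $\lambda_1\ge\lambda_2\ge\dots>0$ and the $e_i$ are characteristic unit vectors with $e_j\in V_0(e_i)$ for $i\neq j$. The $D_{e_i}$ commute, and $D_\alpha=\sum\lambda_i^2D_{e_i}$. If $\lambda_1$ occurs exactly $k$ times, then $e=e_1+\dots+e_k$ is a tripotent, and the largest eigenvalue of $D_\alpha$ is $2\lambda_1^2$, with eigenspace $V_2(e)$.

\item[(J3)] For a tripotent $e$, the space $V_2(e)$ is spanned by the characteristic unit vectors $c\in V_2(e)$ with $\ip ce=1$. Indeed, it is the complexification of a Euclidean Jordan algebra with unit $e$, which is spanned by its primitive idempotents \cite[Chapter III]{FK}.

\item[(J4)] In Harish-Chandra coordinates centered at $x$, the Taylor series of $g_{i\ol j}$ and $g^{i\ol j}$ contain only terms of equal degree in $z$ and $\ol z$, by circular symmetry. A constant covector which is dual to a characteristic vector at $x$ is dual to a characteristic vector at every point. Indeed, $g_0(\cdot,w)=g_z(\cdot,B(z,z)w)$, where the Bergman operator $B(z,z)$ lies in $K^{\mathbb C}$, and characteristic vectors are preserved by $K^{\mathbb C}$ and by translations.
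\end{enumerate}

In the rest of this section $S$ is as in Theorem \ref{large}. The adjoint $\pi^*$ is a projection onto $\N^\perp$. For $x\in S$, let $\M_x$ be the set of characteristic unit vectors $w\in T_x(X)$ with $\pi^*w=w$, and let $F_x\subset\N_x^\perp$ be its linear span.

\begin{lemma}\label{contract}
We have $\|\pi^*w\|\le\|w\|$ for every characteristic $w\in T(X)|_S$. Moreover, $\M_x$ is non-empty for some $x$, and $\pi w-w\in V_0(w)$ for all $x\in S$ and $w\in\M_x$.
\end{lemma}

\begin{proof}
Let $C$ be the maximum of $|\ip{\pi v}{w}|$ over all $x\in S$ and all unit vectors $v,w\in T_x(X)$ with $w$ characteristic. It is positive, as characteristic vectors span $T_x(X)$. Call such a pair $(v,w)$ extremal if $\ip{\pi v}{w}=C$. By (J4), Lemma \ref{schwarz} applies to every extremal pair.

Fix one, and write $\alpha=\pi v=\sum\lambda_ie_i$, with $k$ and $e$ as in (J2). Then $\lambda_1=\ip{\pi v}{e_1}\le C$. By (J1), Lemma \ref{schwarz} and (J2), in this order,
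\[
2C^2=2|\ip\alpha w|^2\le H(w,\alpha)\le H(v,\alpha)\le2\lambda_1^2\le2C^2 .
\]
Hence $\lambda_1=C$ and $v\in V_2(e)$. For $c$ as in (J3) we have $\ip{v}{\pi^*c}=\ip\alpha c=C$ and $\|\pi^*c\|\le C$, so $\pi^*c=Cv$. By linearity,
\begin{equation}\label{rankone}
\pi^*u=C\ip ue\,v\qquad\text{for all }u\in V_2(e).
\end{equation}
In particular $v$ lies in the image of $\pi^*$, so $\pi^*v=v$ and $C\ip ve=1$.

We claim that $k=1$. Otherwise, number $e_1,\dots,e_k$ so that $\ip{v}{e_2}\ne0$. Since $1+\dim V_0(e_1)\le\rho\le\dim(S)$, there is a unit vector $\beta\in T_x(S)$ orthogonal to $V_0(e_1)$. For $u\in V_2(e)$, \eqref{rankone} gives
\[
\ip u\beta=\ip{\pi^*u}{\beta}=C\ip ue\ip v\beta .
\]
The choice $u=e_2\in V_0(e_1)$ shows that $\ip v\beta=0$, and so $\beta\perp V_2(e)$. Decompose $\beta$ into joint eigenvectors of $D_{e_1},\dots,D_{e_k}$. The eigenvalues $d_i\ge0$ of each component satisfy $d_1\ge1$ and $d_1+\dots+d_k\le1$, so $d_2=0$. Thus $D_{e_2}\beta=0$, that is, $D_\beta e_2=0$. The vector $v'=v-\ip{v}{e_2}e_2$ is orthogonal to $\beta$, and $(v,e_1)$ is extremal. Lemmas \ref{schwarz} and \ref{curv} now give the contradiction
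\[
1\le H(e_1,\beta)\le H(v,\beta)=H(v',\beta)\le\|v'\|^2<1 .
\]

So $k=1$ and $v\in\mathbb Ce_1$. From $C\ip{v}{e_1}=1$ we get $C=1$ and $v=e_1$. Thus $v\in\M_x$ and $\pi v-v=\sum_{i\ge2}\lambda_ie_i\in V_0(v)$. Finally, if $w$ belongs to any $\M_x$, then $(w,w)$ is extremal, so this conclusion applies to $w$.
\end{proof}

\begin{lemma}\label{parallel}
Over some non-empty open set $U\subset S$, the spaces $F_x$ form a non-zero parallel subbundle of $T(X)|_U$.
\end{lemma}

\begin{proof}
Let $w\in\M_x$, and extend $\xi=\ip{\cdot}{w}$ as a constant covector in Harish-Chandra coordinates centered at $x$. The local holomorphic section $\eta=\xi\circ\pi-\xi$ of $T^*(X)|_S$ vanishes at $x$. By Lemma \ref{contract} and (J4) we have $\|\xi+\eta\|\le\|\xi\|$, that is,
\begin{equation}\label{mean}
\|\eta\|^2\le-2\,\mathrm{Re}\,\ip\eta\xi .
\end{equation}
Suppose that $\eta$ vanishes to finite order $m\ge1$ along a holomorphic disk $t\mapsto z(t)$ in $S$ with $z(0)=x$. By (J4), each non-constant term of $g^{i\ol j}(z(t))$ is divisible by $t\ol t$. So a monomial $t^p\ol t^{\,q}$ occurring in $\ip\eta\xi$ has either $q=0$ and $p\ge m$, or $p\ge m+1$. The mean of the right side of \eqref{mean} over $|t|=r$ is therefore $O(r^{2m+2})$. The mean of the left side is at least a positive multiple of $r^{2m}$, a contradiction. Hence $\xi\circ\pi=\xi$ on $S$ near $x$.

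Write $F_x^\flat=\{\ip{\cdot}{f}:f\in F_x\}$. In view of (J4), we have shown that $F_x^\flat\subset F_z^\flat$ in the chart centered at $x$, for $z\in S$ near $x$. The set $U$ on which $\dim F_x$ takes its maximum is thus open, and this maximum is positive by Lemma \ref{contract}. Near any $x\in U$, the spaces $F^\flat_z$ are spanned by constant covectors, whose covariant derivatives vanish at $x$. So $F^\flat$, and with it $F$, is parallel over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Fix $x\in U$ and write $T=T_x(S)$ and $F=F_x$. By Lemma \ref{parallel}, the curvature operators $D(\beta,\gamma)$ with $\beta,\gamma\in T$ preserve $F$ and $F^\perp$. Put
\[
F'=\bigcap_{w\in\M_x}V_0(w)\subset F^\perp .
\]
If $b\in F'$, then $D_b$ annihilates $\M_x$, so $H$ vanishes on $F\times F'$.

We first show that $T\subset F\oplus F'$. Let $\beta=f+b\in T$, with $f\in F$ and $b\in F^\perp$, and let $w\in\M_x$. Write $\alpha=\pi w=w+a$. Then $a\in\N_x\subset F^\perp$, and $a\in V_0(w)$ by Lemma \ref{contract}. By (J1), $D_\alpha=D_w+D_a$ and $D(w,\alpha)=D_w$. Taking $F$-components in the identity $D_\alpha\beta=D(\beta,\alpha)\alpha$, we get
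\[
D_\alpha f=D(\beta,\alpha)w=D_w\beta,\qquad\text{that is,}\qquad D_af=D_wb .
\]
Consequently
\[
0=\ip{D_\alpha f}{b}=\ip{f}{D_wb}+\ip{D_af}{b}=H(a,f)+H(w,b).
\]
Both terms are non-negative, so $b\in V_0(w)$. As $w$ was arbitrary, $b\in F'$.

Suppose that $F'\ne0$. Then $\dim F+\dim F'\le\rho\le\dim T$, so $T=F\oplus F'$. Write a non-zero $b\in F'$ as $\sum\lambda_ie_i$ by (J2). Since $D_b\ge\lambda_1^2D_{e_1}$, we have $e_1\in F'\subset T$. Then $\ip{e_1}{\pi^*e_1}=1$, while $\|\pi^*e_1\|\le1$ by Lemma \ref{contract}. Hence $e_1\in\M_x\subset F$, contradicting $F'\perp F$.

Therefore $T\subset F\subset\N_x^\perp$, and the three spaces coincide by dimension. So $\pi=\pi^*$ on $U$, and on all of $S$ by real analyticity. Total geodesy follows as at the end of the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
Being totally geodesic, $S$ is Hermitian locally symmetric. Suppose that it has rank one, so that its holomorphic sectional curvature is constant. For $x\in U$ the space $T=T_x(S)=F_x$ contains a characteristic vector, so $H(a,a)=2$ for all unit vectors $a\in T$. By \eqref{gauss} and polarization, $\tau$ vanishes on $T\times T$ and
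\[
D(a,b)c=\ip ab\,c+\ip cb\,a\qquad(a,c\in T,\ b\in V).
\]
This says that $R_\sigma=-2$ on $S^2T$, so (a) fails. It also shows that the operators $D(a,b)|_T$ with $a,b\in T$ span $\mathrm{End}(T)$, because $L\mapsto L+\mathrm{tr}(L)\,\mathrm{id}$ is a bijection of $\mathrm{End}(T)$. Curvature operators belong to $\mathfrak k\otimes\mathbb C$, so (b) fails as well.
\end{proof}

\section{Splitting submanifolds for domains of type I and type IV}

Let $D^I_{m,n}$ be the domain of complex $m\times n$ matrices of operator norm less than one, and let $D^{IV}_n$ be the Lie ball of dimension $n$. Siu \cite{S} computed that $\rho=(m-1)(n-1)+1$ for $D^I_{m,n}$ with $m,n\ge2$, and that $\rho=2$ for $D^{IV}_n$ with $n\ge3$ (see also the table in \cite[\S4]{MN}). With these values, Theorem \ref{large} gives Conjectures 5.1 and 5.2 of \cite{MN}.

\begin{theorem}
A compact splitting complex submanifold $S\subset\Omega/\Gamma$ is totally geodesic in each of the following cases:
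\begin{enumerate}
\item[\rm(1)] $\Omega=D^I_{2,p}$ with $p\ge2$, and $\dim(S)\ge p$;
\item[\rm(2)] $\Omega=D^{IV}_n$ with $n\ge3$, and $\dim(S)\ge2$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.}
The bounds proved in \cite[\S5]{MN} are $\dim(S)>p$ and $\dim(S)>n/\sqrt2$ respectively. The graphs of maps between ball quotients described there show that the bound in (1) cannot be lowered for $p=2,3,4$.

\end{document}
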